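# Label shift with a continuous label: minimax rates without a price for ill-posedness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study regression under label shift, with $n$ labeled examples from the source domain and $m$ unlabeled examples from the target domain. Recovering the target label distribution is then an ill-posed inverse problem. We show that prediction need not inherit this difficulty.

For every known conditional density of the features given the label that is bounded above and below, a semidefinite program determines the minimax excess risk up to a factor $\log m$. For unknown $\beta$-smooth conditional densities in $d$ dimensions, we obtain the minimax rate $n^{-2\beta/(2\beta+d)}+m^{-(2\beta+1)/(2\beta+2)}$ under a stability condition, with no smoothness assumption on the label distribution. The same rate holds, up to a squared iterated logarithm, when the features contain an additive-noise measurement of the label. The noise law is unknown, and no condition is placed on its characteristic function. This rests on a sharp inequality for convolutions, which also extends the regret–Hellinger bounds of empirical Bayes theory beyond Gaussian noise.

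## 1. Introduction

Predictors are routinely trained on one population and used on another. What can be transferred depends on which part of the joint law of the features $X$ and the label $Y$ is shared by the source domain $P$ and the target domain $Q$. Minimax theories exist for covariate shift (Kpotufe and Martinet, 2018) and for posterior drift (Cai and Wei, 2021). Our subject is *label shift*, in which the law of $X$ given $Y$ is shared and the law of $Y$ changes. This is the natural model when the label causes the features (Schölkopf et al., 2012). For example, two hospitals may see patients of different severity, while a given severity produces the same measurements in both.

Label shift with finitely many classes is well studied (Lipton et al., 2018; Azizzadenesheli et al., 2019; Garg et al., 2020; Wen et al., 2023). For two balanced and well-separated classes, Maity, Sun and Banerjee (2022) obtain the minimax classification rate $(n^{-\beta/(2\beta+d)}+m^{-1/2})^{1+\alpha}$, where $\alpha$ is a margin exponent. The second term is the cost of estimating the class proportions, and separation of the classes is what makes it parametric.

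A continuous label has no such separation, because nearby labels produce nearly the same features. Work on this case follows two lines.

The first line estimates the importance weights $dQ_Y/dP_Y$ from an integral equation and then reweights the source sample (Zhang et al., 2013; Nguyen et al., 2016; Kim et al., 2024; Liu and Guo, 2026). The equation is ill-posed, so a rate for the weights needs regularity assumptions such as the source condition of Kim et al. (2024). Even then the rate can be very slow: under additive Gaussian noise, a smooth label density can be estimated only at a logarithmic rate (Fan, 1991).

The second line assumes that the weights are known. Gogolashvili (2026) proves minimax rates in this setting and shows that fixed incorrect weights cause a persistent bias.

Neither line says how well one can predict when the weights cannot be estimated. We answer this question in three steps.

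1. We attach to each conditional density a number $\Gamma$, the value of a semidefinite program. It governs the minimax excess risk for that density, up to a logarithm, and one estimator attains it (Theorems 1 and 2).
2. We find the minimax rate over two nonparametric classes in which the weights cannot be estimated uniformly consistently (Theorems 3 and 5). The target sample enters through a term that is free of the dimension and always faster than $m^{-1/2}$.
3. We prove that for *every* bounded additive noise, the feature density determines the numerator of the posterior mean with only an iterated-logarithmic loss, and that this loss is sharp (Theorem 4).

Several ideas are borrowed. With a known conditional density, our problem is the empirical Bayes problem of Robbins (1956). For Gaussian noise, Tweedie's formula (Efron, 2011) explains why prediction is easier than deconvolution, and Jiang and Zhang (2009) and Chen and Wu (2026) quantify this. Chen and Wu use a Bernstein-type inequality for polynomials. Theorem 4 is a Bernstein-type inequality of a different kind, and it needs no formula for the noise. Measuring the error of an inverse problem in the weak norm of its operator is standard in instrumental variable regression (Ai and Chen, 2003). Semidefinite descriptions of minimax risk are known for linear Gaussian models (Juditsky and Nemirovski, 2018; Pathak et al., 2024), and our $\Gamma$ is modeled on them.

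Section 2 sets up the problem. Section 3 treats arbitrary conditional densities, and Section 4 derives explicit rates. Sections 5 and 6 prove the convolution inequality and the lower bounds, and Section 7 concludes. The remaining proofs are in the appendices.

## 2. Setup

### 2.1 Notations and definitions

We write $\|\cdot\|$ for the $L^2$ norm with respect to Lebesgue measure and for the operator norm. We write $\|\cdot\|_1$ for the $L^1$ or total variation norm, and $|\cdot|$ for the Euclidean norm. For a positive semidefinite operator $W$, let $\|f\|_W^2=\langle f,Wf\rangle$.

Functions on $[0,1]$ are extended by zero, and $y\delta$ denotes the function $y\mapsto y\delta(y)$. The Fourier transform is $\mathcal F\mu(\omega)=\int e^{-i\omega u}\mu(du)$. Unless stated otherwise, $c$ and $C$ are positive constants that depend only on the parameters $\beta,d,K$ below.

**Definition 1 (Hölder class).** Let $\beta>0$ and $\ell=\lceil\beta\rceil-1$. A function is $(\beta,K)$-Hölder if its derivatives of order $0,\dots,\ell$ are bounded by $K$, and those of order $\ell$ are Hölder continuous with exponent $\beta-\ell$ and constant $K$.

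### 2.2 Label shift in nonparametric regression

Let $P$ and $Q$ be distributions on $[0,1]^d\times[0,1]$. The learner observes independent samples
$$(X_1^P,Y_1^P),\dots,(X_n^P,Y_n^P)\sim P,\qquad X_1^Q,\dots,X_m^Q\sim Q_X .$$
The label densities are $\pi_P$ and $\pi_Q$. The two domains share the conditional density $g(x\mid y)$, which we call the *mechanism*. For $\delta\in L^2[0,1]$ define
$$T\delta(x)=\int_0^1 g(x\mid y)\,\delta(y)\,dy,\qquad A\delta=\big(T\delta,\;T(y\delta)\big).$$

The target feature density is $q=T\pi_Q$, and the target regression function is $\eta_Q=T(y\pi_Q)/q$. Thus $A\pi_Q$ consists of the denominator and the numerator of $\eta_Q$. The excess risk of a predictor $\hat f$ under squared loss is
$$\mathcal E_Q(\hat f)=\int(\hat f-\eta_Q)^2\,q .$$

**Definition 2.** For $K\ge4$, the class $\mathcal P$ consists of the pairs $(P,Q)$ such that:

1. $P$ and $Q$ have the same mechanism $g$;
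2. $g$ is $(\beta,K)$-Hölder on $[0,1]^{d+1}$;
3. $1/K\le\pi_P\le K$ and $\|\pi_Q\|\le K$;
4. $q\ge1/K$ wherever $q>0$ (strong density condition).

Neither label density is assumed to be smooth. In particular, $\pi_Q$ cannot be estimated uniformly consistently in $L^2$, even if $g$ is known. The densities $1\pm\frac12\cos(2\pi ky)$ stay a fixed distance apart as $k\to\infty$, while their images under the compact operator $T$ merge.

## 3. Label shift for an arbitrary mechanism

The target sample carries information about $T\pi_Q$, whereas prediction requires $A\pi_Q$. The following quantity measures the cost of passing from one to the other.

**Definition 3 (adaptation complexity).** For $r\in[0,1]$, let
$$\Gamma(m,r)=\inf\Big\{\lambda+\frac{\operatorname{tr}W}{m}+r^2\|W\|\Big\}.$$
The infimum is over $\lambda\ge0$ and finite-rank positive semidefinite operators $W$ on $L^2([0,1]^d)$ such that
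$$\|A\delta\|^2\le\lambda\|\delta\|^2+\|T\delta\|_W^2\qquad\text{for all }\delta\in L^2[0,1].\tag{1}$$

The eigenfunctions of $W$ are test functions whose target means we will match. The three terms are a squared bias, a variance, and the effect of an error $r$ in the mechanism.

If $g\le K$, then taking $\delta=1$ in (1) gives $\lambda+K^2\|W\|\ge1$. Together with $\|W\|\le\operatorname{tr}W$, this yields
$$c\,(m^{-1}+r^2)\le\Gamma(m,r)\le(1+mr^2)\,\Gamma(m,0).\tag{2}$$

We begin with a lower bound that holds mechanism by mechanism.

**Theorem 1 (lower bound for a given mechanism).** Let $g$ be any mechanism with $1/K\le g\le K$. Even for learners that know $P$,
$$\inf_{\hat f}\ \sup_{\|\pi_Q\|\le K}\mathbb E\,\mathcal E_Q(\hat f)\ \ge\ c\,\frac{\Gamma(m,0)}{\log(em)} .$$

We next construct an estimator that does not know $g$. Put
$$r_n=n^{-\beta/(2\beta+d)},\qquad N=\lceil n^{1/(2\beta+d)}\rceil .$$
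Let $U$ be the space of piecewise polynomials of degree at most $\ell$ on the regular partition of $[0,1]^d$ into $N^d$ cubes. Let $\Pi_U$ be the orthogonal projection onto $U$, and let $k_U$ be its kernel. Let $V$ and $V^+$ be the piecewise polynomials of degree at most $\ell$ and $\ell+1$ on the regular partition of $[0,1]$ into $N$ intervals. Define
$$\hat Sw=\frac1n\sum_{i=1}^n w(Y_i^P)\,k_U(X_i^P,\cdot),\qquad \hat Aw=\big(\hat Sw,\hat S(yw)\big),\qquad \hat q=\frac1m\sum_{j=1}^m k_U(X_j^Q,\cdot).$$

The estimator has three steps, of which the first two are convex programs.

1. Choose $\hat\lambda\ge0$ and $\hat W\succeq0$ on $U$ to minimize $\lambda+\operatorname{tr}W/m+r_n^2\|W\|$, subject to $\|\hat Aw\|^2\le\lambda\|w\|^2+\|\hat Sw\|_W^2$ for all $w\in V$.
2. Choose weights $\hat w\in V$ with $\|\hat w\|\le K^2$ to minimize $\|\hat Sw-\hat q\|_{\hat W}$.
3. Where $\hat S\hat w>0$, let $\hat f$ be $\hat S(y\hat w)/\hat S\hat w$ clipped to $[0,1]$. Elsewhere let $\hat f=1/2$.

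**Theorem 2 (upper bound for a given mechanism).** Under conditions 1–3 of Definition 2,
$$\mathbb E\int(\hat f-\eta_Q)^2q^2\le C\,\Gamma(m,r_n).$$
In particular, $\mathbb E\,\mathcal E_Q(\hat f)\le C\,\Gamma(m,r_n)$ for every $(P,Q)\in\mathcal P$.

**Remark 1.** If $r_n^2\le1/m$, then (2) gives $\Gamma(m,r_n)\le2\Gamma(m,0)$. Given enough source data, the single estimator $\hat f$ is therefore minimax within a factor $\log(em)$ for *each* smooth mechanism with $g\ge1/K$. This holds even against learners who are told the mechanism.

## 4. Label shift for stable mechanisms and proxies

Smoothness alone does not make $\Gamma$ small. If $g$ does not depend on $y$, the target sample says nothing about $\eta_Q$. We consider two structural conditions, neither of which prescribes a lower bound on the singular values of $T$.

**Definition 4 (stable mechanism).** The mechanism is *stable* if $\|T(y\delta)\|\le K\|T\delta\|$ for all $\delta$. Let $\mathcal P_{\rm st}$ be the corresponding subclass of $\mathcal P$.

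The two-sided link condition $\|T\delta\|\asymp\|\delta\|_{H^{-a}(\mathbb R)}$, of the type used for inverse problems (Chen and Reiss, 2011), implies stability for any degree of ill-posedness $a$. Indeed, multiplication by a smooth compactly supported function is bounded on $H^{-a}$.

**Definition 5 (proxy condition).** The mechanism *has a proxy* if there are a $\sigma$-finite measure $\nu$ and jointly measurable complex functions $\phi_z\in L^1[-K,K]$ and $\rho_z\in L^\infty[0,1]$ such that, for all $\delta$ and $y$,
$$\frac1K\|T\delta\|^2\le\int\|\phi_z*(\rho_z\delta)\|^2\,\nu(dz)\le K\|T\delta\|^2,\qquad \int\|\phi_z\|_1^2\,|\rho_z(y)|^2\,\nu(dz)\le K .$$
Let $\mathcal P_{\rm px}$ be the corresponding subclass of $\mathcal P$.

The learner knows none of $\nu,\phi_z,\rho_z$. The condition holds, for a suitable $K$, in each of the following cases with bounded $g$.

- *A noisy measurement among arbitrary features.* Let $X=(aY+\varepsilon,Z)$ with $a\ne0$, where the law of $\varepsilon$ given $(Y,Z)$ depends only on $Z$. The dependence of $Z$ on $Y$ is unrestricted. Take $\rho_z(y)$ to be the density of $Z$ given $Y=y$, and $\phi_z$ the density of $\varepsilon/a$ given $Z=z$.
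- *Additive noise models.* Let $X=(aY,\Psi(Y))+\varepsilon$ with $a\neq0$, where $\Psi$ is arbitrary and $\varepsilon$ is independent of $Y$. The coordinates of $\varepsilon$ may be dependent. Apply Plancherel's identity in the last $d-1$ coordinates. Then $\rho_z(y)=e^{-iz\cdot\Psi(y)}$, and $\phi_z$ is a rescaled partial Fourier transform of the noise density.
- *Unknown coordinates.* Apply to such features an unknown diffeomorphism whose Jacobian is bounded above and below. This changes $\|T\delta\|$ by a bounded factor.
- *Background observations.* With a fixed probability less than one, replace the features by a draw from a bounded density independent of $Y$. This also changes $\|T\delta\|$ by a bounded factor, because $|\int\delta|\le\|T\delta\|$ for every mechanism.

Write
$$R_{n,m}=n^{-\frac{2\beta}{2\beta+d}}+m^{-\frac{2\beta+1}{2\beta+2}} .$$

**Theorem 3 (lower bound).** There is $K_0=K_0(\beta,d)$ such that, for $K\ge K_0$ and all $n,m\ge1$,
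$$\inf_{\hat f}\ \sup_{(P,Q)\in\mathcal P_{\rm st}\cap\mathcal P_{\rm px}}\mathbb E\,\mathcal E_Q(\hat f)\ge c\,R_{n,m}.$$

For a matching upper bound on $\mathcal P_{\rm px}$, we must control $\phi*(y\delta)$ by $\phi*\delta$. Formally this involves the Fourier multiplier $(\mathcal F\phi)'/\mathcal F\phi$, which is linear for Gaussian noise. For general noise it may have infinitely many poles. The next theorem shows that they do almost no harm.

**Theorem 4 (convolution inequality).** Let $\mu$ be a finite complex measure and $h$ a function in $L^2$, both supported in $[-\sigma,\sigma]$. For every $t\ge2$,
$$\|(u\mu)*h\|+\|\mu*(uh)\|\le C\sigma\Big\{\log t\,\|\mu*h\|+e^{-t}\|\mu\|_1\|h\|\Big\},\tag{3}$$
where $u$ denotes multiplication by the variable and $C$ is an absolute constant. The factor $\log t$ cannot be replaced by $o(\log t)$, even when $\mu$ is a probability measure.

For instance, if $\|\mu\|_1\|h\|\le1$ and $\|\mu*h\|\le\epsilon$ with $\epsilon$ small, then the left side is $O(\sigma\epsilon\log\log(1/\epsilon))$.

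**Theorem 5 (upper bound).** The estimator of Section 3 satisfies
$$\sup_{\mathcal P_{\rm st}}\mathbb E\,\mathcal E_Q(\hat f)\le C\,R_{n,m},\qquad \sup_{\mathcal P_{\rm px}}\mathbb E\,\mathcal E_Q(\hat f)\le C\,R_{n,m}\,\big(\log\log(n\wedge m)\big)^2,$$
the second bound for $n\wedge m\ge16$. Without condition 4 of Definition 2, the same bounds hold for $\mathbb E\int(\hat f-\eta_Q)^2q^2$.

Theorems 3 and 5 show that $R_{n,m}$ is the minimax rate on $\mathcal P_{\rm st}$. It is also the minimax rate on $\mathcal P_{\rm px}$, up to a squared iterated logarithm.

**Remark 2.** The first term of $R_{n,m}$ is the usual regression rate, and its lower bound holds even when $\pi_Q$ is known. The second term is the price of not knowing $\pi_Q$. It is negligible once $m\ge n^\gamma$, where
$$\gamma=\frac{2\beta(2\beta+2)}{(2\beta+d)(2\beta+1)}<1 .$$
Thus an unlabeled target sample much smaller than the source sample is as useful, in rate, as the true weights.

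**Remark 3.** In these classes, ill-posedness helps. Let $\sigma_1\ge\sigma_2\ge\cdots$ be the singular values of $T$. The proof of Theorem 5 bounds the second term by $\min_J(\sigma_{J+1}^2+J/m)$, which decreases when the singular values decay faster. Under exponential decay it is $O(\log m/m)$.

**Remark 4.** In the first two examples above, $q$ tends to zero at the edge of its support, so condition 4 fails. The last statement of Theorem 5 then bounds the excess risk on each set $\{q\ge b\}$, with an extra factor $1/b$. A background density that is bounded below restores condition 4.

Theorem 4 also applies to unbounded noise. There it controls the full excess risk, tails included.

**Corollary 6 (regret–Hellinger inequality).** Let $p\in\{1,2\}$, and let $\phi$ be any density on $\mathbb R$ with $1/K\le\phi(u)e^{|u|^p/p}\le K$. For probability measures $\pi_0,\pi_1$ on $[-1,1]$, put $q_i=\phi*\pi_i$ and $\eta_i=\{\phi*(y\pi_i)\}/q_i$. If $\|\sqrt{q_0}-\sqrt{q_1}\|\le\epsilon\le1/16$, then
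$$\int(\eta_0-\eta_1)^2q_0\le C\epsilon^2\Big(\log\frac1\epsilon\Big)^{2/p}\Big(\log\log\frac1\epsilon\Big)^2 .$$

For exactly Gaussian noise, Chen and Wu (2026) prove the sharp bound $\epsilon^2\log(1/\epsilon)/\log\log(1/\epsilon)$. Corollary 6 loses three iterated logarithms against it, but constrains only the size of the noise density. The density may be discontinuous, and its characteristic function may have zeros.

## 5. Proof of Theorem 4

We prove (3) here and its sharpness in Appendix B.1. The starting point is the classical expression of a logarithmic derivative as a sum over zeros. The key step is to count the zeros of one factor through the *product*. This makes the count insensitive to how small that factor is.

By scaling, assume $\sigma=1$ and $\|\mu\|_1=1$. We have
$$\mu*(uh)=x\,(\mu*h)-(u\mu)*h,$$
and $|x|\le2$ on the support of $\mu*h$. It therefore suffices to bound $(u\mu)*h$.

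Let $\Phi=\mathcal F\mu$, $H=\mathcal Fh$ and $F=\Phi H$. These functions are entire. By Plancherel's identity, we must bound $\|\Phi'H\|$. We may assume $F\not\equiv0$, since otherwise one of the two factors vanishes identically.

*Step 1: a maximal function.* For real $\omega$, put $F^*(\omega)=\sum_{k\ge0}3^{-k}|F^{(k)}(\omega)|$. Since $\mu*h$ is supported in $[-2,2]$, we have $\|F^{(k)}\|\le2^k\|F\|$. Taylor's formula and the inequality $(3|z|)^k/k!\le e^{3|z|}$ then give
$$\|F^*\|\le3\|F\|,\qquad |F(\omega+z)|\le F^*(\omega)\,e^{3|z|}\quad(z\in\mathbb C).\tag{4}$$

Fix a real $\omega$ with $F(\omega)\ne0$. Define the nonnegative numbers
$$a=\log\frac1{|\Phi(\omega)|},\qquad b=\log\frac{F^*(\omega)}{|F(\omega)|}.$$

*Step 2: the logarithmic derivative.* Choose $R\in[t,t+1]$ so that $\Phi(\omega+\cdot)$ has no zero on $|z|=R$. Let $z_j$ be its zeros in $|z|<R$, listed with multiplicity. The differentiated Poisson–Jensen formula is
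$$\frac{\Phi'(\omega)}{\Phi(\omega)}=\frac1{\pi R}\int_0^{2\pi}\log|\Phi(\omega+Re^{i\vartheta})|\,e^{-i\vartheta}\,d\vartheta-\sum_j\Big(\frac1{z_j}-\frac{\bar z_j}{R^2}\Big).$$

On the circle, $\log|\Phi|\le R$. By subharmonicity, the mean of $\log|\Phi|$ over the circle is at least $-a$. Subtracting the constant $R$ from $\log|\Phi|$ does not change the integral. Hence the first term has modulus at most $2(R+a)/R$. Each summand has modulus at most $1/|z_j|$, so
$$\Big|\frac{\Phi'(\omega)}{\Phi(\omega)}\Big|\le2+\frac{2a}{t}+\sum_j\frac1{|z_j|}.\tag{5}$$

*Step 3: counting zeros.* Every $z_j$ is a zero of $F(\omega+\cdot)$, with at least the same multiplicity. Apply Jensen's formula to $F(\omega+\cdot)$ on the circle of radius $e\varrho$, and use (4). For every $\varrho>0$ this gives
$$\sum_{|z_j|\le\varrho}\Big(1+\log\frac{\varrho}{|z_j|}\Big)\le3e\varrho+b.\tag{6}$$

Suppose that $k$ of the zeros satisfy $|z_j|\le1$. By (6) with $\varrho=1$, each of them has $1/|z_j|\le e^{3e+b-k}$. Together they contribute at most $ke^{-k}e^{3e+b}\le Ce^b$ to the sum in (5).

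For $i\ge0$, (6) shows that the zeros with $2^i<|z_j|\le2^{i+1}$ contribute at most $6e+2^{-i}b$. At most $1+\log_2R$ such annuli contain a zero. Therefore
$$\sum_j\frac1{|z_j|}\le C\log t+Ce^b .$$

*Step 4: conclusion.* Multiply (5) by $|F(\omega)|$, and note that $e^b|F(\omega)|=F^*(\omega)$. It remains to bound $|F(\omega)|\,a/t$.

If $a\le t$, this term is at most $|F(\omega)|$. If $a>t$, it equals $|H(\omega)|\,ae^{-a}/t$. This is at most $e^{-t}|H(\omega)|$, because $ae^{-a}$ decreases on $[1,\infty)$.

Thus, for almost every real $\omega$,
$$|\Phi'H|\le C\log t\,|F|+CF^*+2e^{-t}|H| .$$
Taking $L^2$ norms and using (4) proves (3). ∎

## 6. Proofs of Theorems 1 and 3

Both proofs use the matrix van Trees inequality (Van Trees, 1968; see also Gill and Levit, 1995), in the following form.

**Lemma 7 (van Trees).** Let $\theta_1,\dots,\theta_J$ be independent with density $\cos^2(\pi u/2)$ on $[-1,1]$. Suppose the data have a density that is bounded above and below, and is continuously differentiable in $\theta$ with bounded gradient. Let $\mathcal I(\theta)$ be its Fisher information. Then every estimator $\hat\theta$ satisfies
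$$\mathbb E(\hat\theta-\theta)(\hat\theta-\theta)^\top\succeq\big(\pi^2I+\mathbb E\,\mathcal I(\theta)\big)^{-1}.$$

Suppose that $\mathbb E\,\mathcal I(\theta)\preceq C_0I$, and let $b_1,\dots,b_J$ lie in a Hilbert space. Projecting an estimator $\hat b$ onto their span and applying Lemma 7 gives
$$\mathbb E\Big\|\hat b-\sum_j\theta_jb_j\Big\|^2\ge\frac{\sum_j\|b_j\|^2}{\pi^2+C_0}.\tag{7}$$

### 6.1 Difficulty for a given mechanism

**Lemma 8.** Let $1/K\le g\le K$. Suppose that $\zeta_1,\dots,\zeta_J\in L^2[0,1]$ satisfy
$$\sum_j\|\zeta_j\|^2\le1,\qquad\Big\|\sum_jv_jT\zeta_j\Big\|^2\le\frac{|v|^2}{m}\quad(v\in\mathbb R^J),\tag{8}$$
and that $G=\sum_j\|A\zeta_j\|^2>0$. Then every learner, even one that knows $P$, has
$$\sup_{\|\pi_Q\|\le4}\mathbb E\,\mathcal E_Q(\hat f)\ge\frac{cG}{\log(2+m+1/G)} .$$
If the $\zeta_j$ have disjoint supports, the logarithm can be omitted.

*Proof. Step 1: a base point.* Let $s=(\sum_j\zeta_j^2)^{1/2}$, so that $\|s\|\le1$. Put $\kappa=1/(8K^2)$ and
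$$h_0=4\cdot\mathbb 1_{[0,1/4]}+\kappa s,\qquad h_1=4\cdot\mathbb 1_{[3/4,1]}+\kappa s,\qquad\eta_i=\frac{T(yh_i)}{Th_i}.$$
Since $T(\kappa s)/Th_i\le\kappa K^2=1/8$, we have $\eta_0\le3/8$ and $\eta_1\ge5/8$ everywhere.

Define $B_i\delta=T(y\delta)-\eta_iT\delta$. Then $B_0\delta-B_1\delta=(\eta_1-\eta_0)T\delta$, and it follows that
$$\|A\delta\|^2\le C\big(\|B_0\delta\|^2+\|B_1\delta\|^2\big).$$
Also $\|B_i\delta\|^2\le2\|A\delta\|^2$. We can therefore choose $i$, and drop it from the notation, so that
$$cG\le\sum_j\|B\zeta_j\|^2\le2G.\tag{9}$$

*Step 2: a family of label densities.* Draw $\theta$ as in Lemma 7. Let $\xi_\theta=\sum_j\theta_j\zeta_j/s$, with $\xi_\theta=0$ where $s=0$. Fix an odd $C^1$ function $\varphi$ with $\varphi(u)=u$ on $[-1,1]$, $0\le\varphi'\le1$ and $|\varphi|\le2$.

Let $\tau\le1/8$ be a constant to be chosen. If the supports are disjoint, set $L=1$. Otherwise, define $L$ by $e^{-L^2/2}=\tau^2/(m+1/G)$. Put
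$$a=\frac{\tau\kappa}{L},\qquad\delta_\theta=a\sum_j\theta_j\zeta_j,\qquad\tilde\delta_\theta=aLs\,\varphi(\xi_\theta/L),\qquad\pi_\theta=\frac{h+\tilde\delta_\theta}{\int(h+\tilde\delta_\theta)} .$$
Since $|\tilde\delta_\theta|\le2\tau h$, the function $\pi_\theta$ is a density with $\|\pi_\theta\|\le4$.

Write $\partial_v$ for the derivative in $\theta$ in the direction $v$. Pointwise in $y$,
$$|\tilde\delta_\theta-\delta_\theta|\le as\,(|\xi_\theta|-L)_+,\qquad|\partial_v\tilde\delta_\theta-\partial_v\delta_\theta|\le a|v|\,s\,\mathbb 1\{|\xi_\theta|>L\}.$$
Hoeffding's inequality gives $\Pr(|\xi_\theta(y)|>u)\le2e^{-u^2/2}$. Hence
$$\mathbb E\|\tilde\delta_\theta-\delta_\theta\|^2\le4a^2\tau^2G,\qquad\mathbb E\|\partial_v\tilde\delta_\theta-\partial_v\delta_\theta\|^2\le\frac{2a^2|v|^2}{m}.\tag{10}$$
If the supports are disjoint, then $|\xi_\theta|\le1$ and both left sides vanish.

*Step 3: information.* For one target observation, the score in the direction $v$ is $T\partial_v\tilde\delta_\theta/T(h+\tilde\delta_\theta)$ minus its mean. Its variance is at most $C\|T\partial_v\tilde\delta_\theta\|^2$. By (8) and (10), the whole sample has $\mathbb E\,\mathcal I(\theta)\preceq CI$.

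Now (7) and (9) show that every estimator $\hat b$ satisfies
$$\mathbb E\|\hat b-B\delta_\theta\|^2\ge c_1^2a^2G,\tag{11}$$
where $c_1>0$ does not depend on $\tau$.

*Step 4: reduction to prediction.* The regression function under $\pi_\theta$ is
$$\eta_\theta=\eta+\frac{B\tilde\delta_\theta}{T(h+\tilde\delta_\theta)} .$$
Given a predictor $\hat f$, take $\hat b=(\hat f-\eta)\,Th$. Then
$$\hat b-B\delta_\theta=(\hat f-\eta_\theta)\,Th+\Big(\frac{Th}{T(h+\tilde\delta_\theta)}-1\Big)B\tilde\delta_\theta+B(\tilde\delta_\theta-\delta_\theta).$$
The factor in large parentheses has modulus at most $4\tau$. By (9), $\mathbb E\|B\delta_\theta\|^2\le2a^2G$. Taking root mean squares and using (10) and (11), we obtain
$$c_1a\sqrt G\le C\big(\mathbb E\,\mathcal E_Q(\hat f)\big)^{1/2}+C\tau a\sqrt G,$$
where the expectation also averages over $\theta$. A small enough constant $\tau$ gives $\mathbb E\,\mathcal E_Q(\hat f)\ge cG/L^2$. ∎

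*Proof of Theorem 1.* Write $\Gamma=\Gamma(m,0)$ and $\epsilon^2=\min(1/m,\Gamma/4)$. Since $A$ is compact, there is a finite-rank orthogonal projection $\Pi$ with $\|A(I-\Pi)\|\le\epsilon$. On the range of $\Pi$, consider the semidefinite program
$$G=\max\big\{\operatorname{tr}(A\Sigma A^*):\ \Sigma\succeq0,\ \operatorname{tr}\Sigma\le1,\ T\Sigma T^*\preceq m^{-1}I\big\}.$$

It is strictly feasible. By strong duality, $G=\lambda+\operatorname{tr}W/m$ for a pair $(\lambda,W)$ that satisfies (1) on the range of $\Pi$. For general $\delta$, splitting $\delta=\Pi\delta+(I-\Pi)\delta$ gives
$$\|A\delta\|^2\le\big(2\lambda+2\epsilon^2+4\|W\|\epsilon^2\big)\|\delta\|^2+4\|T\delta\|_W^2 .$$
Since $\|W\|\le mG$, we get $\Gamma\le8G+\Gamma/2$. Thus $G\ge\Gamma/16$, and $G\ge c/m$ by (2).

Write a maximizer as $\Sigma=\sum_j\zeta_j\otimes\zeta_j$. The $\zeta_j$ satisfy (8), and $\sum_j\|A\zeta_j\|^2=G$. Lemma 8 completes the proof. ∎

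### 6.2 A family of mechanisms

We turn to Theorem 3. In this subsection the constants depend only on $\beta$ and $d$.

Let $k=\ell+3$. Let $b$ be the $k$-fold convolution of the probability density proportional to $e^{-ku}\mathbb 1_{[0,1/k]}(u)$. Then $b$ is supported in $[0,1]$, and $\mathcal Fb(\omega)$ is a constant multiple of
$$\Big(\frac{1-e^{-1-i\omega/k}}{k+i\omega}\Big)^k .$$
Hence
$$|\mathcal Fb(\omega)|\asymp(1+|\omega|)^{-k},\qquad|(\mathcal Fb)'|\le C|\mathcal Fb|,\qquad b\in C^{\ell+1}(\mathbb R).\tag{12}$$

Let $M$ be a power of two. The Rudin–Shapiro construction (Rudin, 1959) gives signs $e_{ij}$, for $i=1,2$ and $0\le j<M$, such that
$$\sum_{i=1}^2\Big|\sum_je_{ij}z^j\Big|^2=2M\qquad\text{for }|z|=1 .$$
Put
$$\psi_0=b,\qquad\psi_i(u)=M^{-\beta}\sum_je_{ij}\,b(Mu-j)\quad(i=1,2).$$
These functions are supported in $[0,1]$, have $L^1$ norm at most one, and are $(\beta,C)$-Hölder uniformly in $M$. With $b_M=Mb(M\cdot)$, Plancherel's identity gives
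$$D(\delta):=\sum_{i=0}^2\|\psi_i*\delta\|^2=\|b*\delta\|^2+2M^{-2\beta-1}\|b_M*\delta\|^2 .\tag{13}$$

With $\kappa_0=1/(4\|b\|_\infty)$, define
$$g_0(x\mid y)=1+\kappa_0\sum_{i=0}^2\big\{\psi_i(12x_1-4i-y)-\psi_i(12x_1-4i-2-y)\big\}.$$
The six terms are supported in disjoint ranges of $x_1$. So $g_0$ is a $(\beta,C)$-Hölder mechanism with values in $[3/4,5/4]$. Its operator $T_0$ satisfies
$$\|T_0\delta\|^2=\Big(\int\delta\Big)^2+\frac{\kappa_0^2}{6}D(\delta)\asymp D(\delta),\tag{14}$$
where we used $|\int\delta|=|\int b*\delta|\le\sqrt2\,\|b*\delta\|$. Thus $g_0$ has a proxy, with $\phi_i=\psi_i$, $\rho_i=1$, and $\nu$ the counting measure on $\{0,1,2\}$.

By (12), $\|(ub_M)*\delta\|\le C\|b_M*\delta\|$ uniformly in $M\ge1$. Since
$$b_M*(y\delta)=x(b_M*\delta)-(ub_M)*\delta,$$
we get $D(y\delta)\le CD(\delta)$. So $g_0$ is also stable.

### 6.3 Difficulty of the unknown label distribution

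Take $g=g_0$ and $\pi_P=1$. Let $\chi$ be a smooth function supported in $(0,1)$, normalized so that $\zeta=\chi^{(k)}$ has $\|\zeta\|=1$. Put $\zeta_j(y)=\zeta(My-j)$ for $0\le j<M$. These functions have disjoint supports, and $\sum_j\|\zeta_j\|^2=1$.

The function $\delta=\sum_jv_j\zeta_j$ is $M^{-k}$ times the $k$-th derivative of $\sum_jv_j\chi(My-j)$. By (12),
$$\|b*\delta\|\le CM^{-k-1/2}|v| .$$
Moreover, $\|b_M*\delta\|\le\|\delta\|=M^{-1/2}|v|$ and $\|b_M*\zeta_j\|^2=\|b*\zeta\|^2/M>0$. From (13) and (14),
$$\|T_0\delta\|^2\le C_1M^{-2\beta-2}|v|^2,\qquad\sum_j\|T_0\zeta_j\|^2\ge cM^{-2\beta-1}.$$

Let $M\ge1$ be the smallest power of two with $M^{2\beta+2}\ge C_1m$. Then (8) holds. Lemma 8, in its version for disjoint supports, gives the lower bound $c\,m^{-(2\beta+1)/(2\beta+2)}$.

### 6.4 Difficulty of the unknown mechanism

Take $g_0$ with $M=1$, and let $\pi_P=\pi_Q=1$. Let $\chi$ now be a smooth function supported in $(0,1)^d$, with $\int\chi=0$ and $\|\chi\|=1$. With $N=\lceil n^{1/(2\beta+d)}\rceil$ and $\theta\in[-1,1]^{N^d}$, set
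$$\xi_\theta(x)=\tau N^{-\beta}\sum_{j\in\{0,\dots,N-1\}^d}\theta_j\chi(Nx-j),\qquad g_\theta(x\mid y)=g_0(x\mid y)+\big(y-\tfrac12\big)\xi_\theta(x).$$

Since $g_0$ is stable, $|\int(y-\frac12)\delta|\le C\|T_0\delta\|$. For a small constant $\tau$, we therefore have $1/2\le g_\theta\le3/2$ and
$$\|(T_\theta-T_0)\delta\|\le\tfrac12\|T_0\delta\| .$$
Stability and the proxy condition are preserved under such an equivalence of norms. So all these pairs belong to $\mathcal P_{\rm st}\cap\mathcal P_{\rm px}$ once $K\ge K_0$.

The density $q=T_01$ does not depend on $\theta$, so the target sample carries no information. The regression function is $\eta_\theta=\eta_0+\xi_\theta/(12q)$. The Fisher information of the source sample satisfies
$$\mathcal I(\theta)\preceq Cn\tau^2N^{-2\beta-d}I\preceq CI .$$
Apply (7) to the estimator $12q(\hat f-\eta_0)$ of $\xi_\theta$. This gives
$$\mathbb E\,\mathcal E_Q(\hat f)\ge cN^d\cdot N^{-2\beta-d}\ge c\,n^{-2\beta/(2\beta+d)} .$$
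Together with Section 6.3, this proves Theorem 3. ∎

## 7. Summary and discussion

With a continuous label, the difficulty of label shift is governed by how well $T\delta$ controls $T(y\delta)$. The conditioning of $T$ itself is not the relevant quantity. For stable mechanisms, and for mechanisms with a proxy, the minimax rate keeps the two-term form familiar from classification. The parametric term is replaced by $m^{-(2\beta+1)/(2\beta+2)}$, and reweighting remains optimal even though the weights cannot be recovered.

Some gaps remain. Theorem 1 assumes that $g$ is bounded below, and it loses a logarithm when we force the perturbed label densities to be nonnegative. The iterated logarithm in Theorem 4 is necessary, but we do not know whether it is necessary in the minimax risk over $\mathcal P_{\rm px}$. The first term of $R_{n,m}$ is shown to be optimal for the whole class, and it may improve if the learner is told which feature is the proxy. Finally, the estimator adapts to the structure of the mechanism but uses $\beta$ and $K$.

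## References

- C. Ai and X. Chen. Efficient estimation of models with conditional moment restrictions containing unknown functions. *Econometrica*, 71, 2003.
- K. Azizzadenesheli, A. Liu, F. Yang and A. Anandkumar. Regularized learning for domain adaptation under label shifts. *ICLR*, 2019.
- A. S. Bandeira and R. van Handel. Sharp nonasymptotic bounds on the norm of random matrices with independent entries. *Ann. Probab.*, 44, 2016.
- T. T. Cai and H. Wei. Transfer learning for nonparametric classification: minimax rate and adaptive classifier. *Ann. Statist.*, 49, 2021.
- J. Chen and Y. Wu. Sharp regret–Hellinger bounds and optimal rates for Gaussian empirical Bayes via polynomial approximation. arXiv:2605.02070, 2026.
- X. Chen and M. Reiss. On rate optimality for ill-posed inverse problems in econometrics. *Econometric Theory*, 27, 2011.
- B. Efron. Tweedie's formula and selection bias. *J. Amer. Statist. Assoc.*, 106, 2011.
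- J. Fan. On the optimal rates of convergence for nonparametric deconvolution problems. *Ann. Statist.*, 19, 1991.
- S. Garg, Y. Wu, S. Balakrishnan and Z. Lipton. A unified view of label shift estimation. *NeurIPS*, 2020.
- R. D. Gill and B. Y. Levit. Applications of the van Trees inequality: a Bayesian Cramér–Rao bound. *Bernoulli*, 1, 1995.
- D. Gogolashvili. Importance weighting correction of regularized least-squares for target shift. arXiv:2210.09709, revised 2026.
- W. Jiang and C.-H. Zhang. General maximum likelihood empirical Bayes estimation of normal means. *Ann. Statist.*, 37, 2009.
- A. Juditsky and A. Nemirovski. Near-optimality of linear recovery in Gaussian observation scheme under $\|\cdot\|_2^2$-loss. *Ann. Statist.*, 46, 2018.
- H. Kim, X. Zhang, J. Zhao and Q. Tian. ReTaSA: a nonparametric functional estimation approach for addressing continuous target shift. *ICLR*, 2024.
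- S. Kpotufe and G. Martinet. Marginal singularity, and the benefits of labels in covariate-shift. *COLT*, 2018.
- Z. Lipton, Y.-X. Wang and A. Smola. Detecting and correcting for label shift with black box predictors. *ICML*, 2018.
- R.-R. Liu and Z.-C. Guo. Learning under target shift: optimal density ratio estimation and importance-weighted regression. arXiv:2609.15785, 2026.
- S. Maity, Y. Sun and M. Banerjee. Minimax optimal approaches to the label shift problem in non-parametric settings. *J. Mach. Learn. Res.*, 23, 2022. arXiv:2003.10443.
- T. D. Nguyen, M. C. du Plessis and M. Sugiyama. Continuous target shift adaptation in supervised learning. *ACML*, 2016.
- R. Pathak, M. J. Wainwright and L. Xiao. Noisy recovery from random linear observations: sharp minimax rates under elliptical constraints. *Ann. Statist.*, 52, 2024.
- H. Robbins. An empirical Bayes approach to statistics. *Proc. Third Berkeley Symposium*, 1956.
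- W. Rudin. Some theorems on Fourier coefficients. *Proc. Amer. Math. Soc.*, 10, 1959.
- B. Schölkopf, D. Janzing, J. Peters, E. Sgouritsa, K. Zhang and J. Mooij. On causal and anticausal learning. *ICML*, 2012.
- H. L. Van Trees. *Detection, Estimation, and Modulation Theory, Part I*. Wiley, 1968.
- H. Wen, A. Betken and H. Hang. Class probability matching using kernel methods for label shift adaptation. arXiv:2312.07282, 2023.
- K. Zhang, B. Schölkopf, K. Muandet and Z. Wang. Domain adaptation under target and conditional shift. *ICML*, 2013.

## Appendix A. Proofs of Theorems 2 and 5

### A.1 Required lemma

Write $r=r_n$, and let
$$\Delta=\sup\big\{\|\hat Sw-T(\pi_Pw)\|:\ w\in V^+,\ \|w\|\le1\big\}.$$

**Lemma 9 (estimation of the operator).** Under conditions 1–3 of Definition 2, $\mathbb E\Delta^4\le Cr^4$.

*Proof.* We have $\mathbb E\hat Sw=\Pi_UT(\pi_Pw)$. By Taylor approximation in $x$, the bias is at most $CN^{-\beta}\|w\|\le Cr\|w\|$.

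For the stochastic part, choose orthonormal bases $(e_a)$ of $U$ and $(v_b)$ of $V^+$ whose elements are each supported on one cell. They can be chosen with $|e_a|\le CN^{d/2}$ and $|v_b|\le CN^{1/2}$. By symmetrization, it suffices to bound the fourth moment of the operator norm of the matrix
$$\Big(\frac1n\sum_i\gamma_i\,e_a(X_i^P)\,v_b(Y_i^P)\Big)_{a,b},$$
where the $\gamma_i$ are independent standard Gaussian variables.

Split this matrix into a bounded number of $N^d\times N$ blocks, each using one basis function per cell. Given the data, the entries of a block are independent centered Gaussians, because different product cells use different $\gamma_i$. The variance of an entry is at most $CN^{d+1}n^{-2}$ times the number of observations in its product cell.

Consider any $N^d\times N$ matrix $\Xi$ with independent centered Gaussian entries. Let $s_1^2$ and $s_2^2$ be the largest row sum and the largest column sum of the variances, and let $s_*^2$ be the largest variance. Theorem 3.1 of Bandeira and van Handel (2016) gives
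$$\mathbb E\|\Xi\|\le C\big(s_1+s_2+s_*\sqrt{\log(eN)}\big).$$
By Gaussian concentration, the same bound holds for $(\mathbb E\|\Xi\|^4)^{1/4}$.

The joint source density is at most $K^2$. So the counts in a feature cube, a label interval and a product cell have means at most $Cn/N^d$, $Cn/N$ and $Cn/N^{d+1}$. By Chernoff's inequality and a union bound, the largest count of each type has root mean square at most $C$ times the corresponding bound plus $C\log(eN)$. Each block therefore satisfies
$$(\mathbb E\|\Xi\|^4)^{1/2}\le\frac{CN^{d+1}}{n^2}\Big\{\frac nN+\frac{n\log(eN)}{N^{d+1}}+\log^2(eN)\Big\}\le\frac{CN^d}{n}\le Cr^2 .$$
The second inequality uses $n/N\ge cN^{2\beta}$. ∎

### A.2 Proof of Theorem 2

Let $\Gamma=\Gamma(m,r)$ and $\Theta=1+\Delta^2/r^2$. Let $\hat\Gamma$ be the optimal value in step 1 of the estimator. For $w\in V$ we have $yw\in V^+$, so
$$\|\hat Aw-A(\pi_Pw)\|^2\le2\Delta^2\|w\|^2.\tag{15}$$

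*Step 1: the empirical program.* Let $(\lambda,W)$ satisfy (1). Apply (1) to $\delta=\pi_Pw$ and use (15). For $w\in V$ this gives
$$\|\hat Aw\|^2\le\big(2K^2\lambda+4\Delta^2+4\|W\|\Delta^2\big)\|w\|^2+4\|\hat Sw\|_W^2 .$$
This exhibits a feasible pair for the empirical program, with operator $4\Pi_UW\Pi_U$. Since $r^2\le C\Gamma$ by (2), we conclude that
$$\hat\Gamma\le C\,\Gamma\,\Theta.\tag{16}$$

*Step 2: comparison weights.* Let $w_*$ be the projection of $\pi_Q/\pi_P$ onto $V$ in $L^2(\pi_P)$. Then $\|w_*\|\le K^2$. The function $\pi_Pw_*-\pi_Q$ has norm at most $C$ and is orthogonal to $V$ in $L^2[0,1]$.

For each $x$, both $g(x\mid\cdot)$ and $y\,g(x\mid\cdot)$ are within $CN^{-\beta}$ of $V$. Therefore $\|A(\pi_Pw_*-\pi_Q)\|\le Cr$. By (15),
$$\|\hat Aw_*-A\pi_Q\|^2\le Cr^2\Theta.\tag{17}$$

*Step 3: the estimated weights.* Let $\mathbb E_Q$ denote expectation over the target sample. We have $\mathbb E_Q\hat q=\Pi_Uq$. Since $q\le K$, every unit vector $e\in U$ has $\operatorname{Var}\langle e,\hat q\rangle\le K/m$. The first component of (17) then gives
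$$\mathbb E_Q\|\hat Sw_*-\hat q\|_{\hat W}^2\le C\|\hat W\|\,r^2\Theta+\frac{K\operatorname{tr}\hat W}{m}\le C\hat\Gamma\Theta .$$

The definition of $\hat w$ implies
$$\|\hat S(\hat w-w_*)\|_{\hat W}\le2\|\hat Sw_*-\hat q\|_{\hat W},\qquad\|\hat w-w_*\|\le2K^2 .$$
The constraint satisfied by $(\hat\lambda,\hat W)$ therefore yields
$$\mathbb E_Q\|\hat A(\hat w-w_*)\|^2\le C\hat\Gamma\Theta .$$
Combining this with (16), (17) and Lemma 9,
$$\mathbb E\|\hat A\hat w-A\pi_Q\|^2\le C\,\Gamma\,\mathbb E\Theta^2\le C\,\Gamma.\tag{18}$$

*Step 4: the ratio.* Write $\hat A\hat w=(\tilde q,\tilde u)$ and $A\pi_Q=(q,u)$. Where $\tilde q>0$, clipping can only reduce the error, so
$$|\hat f-\eta_Q|\,\tilde q\le|\tilde u-\eta_Q\tilde q|\le|\tilde u-u|+|\tilde q-q| .$$
Where $\tilde q\le0$, we have $q\le|\tilde q-q|$. Since $|\hat f-\eta_Q|\le1$, in both cases
$$|\hat f-\eta_Q|\,q\le|\tilde u-u|+2|\tilde q-q| .$$
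The theorem follows from (18). ∎

### A.3 Proof of Theorem 5

Suppose that, for some $\Lambda\ge1$ and $\epsilon\ge0$,
$$\|T(y\delta)\|\le\Lambda\|T\delta\|+\epsilon\|\delta\|\qquad\text{for all }\delta.\tag{19}$$
Let $\Pi_J$ project onto the first $J$ left singular vectors of $T$. Then
$$\|T\delta\|^2\le\|\Pi_JT\delta\|^2+\sigma_{J+1}^2\|\delta\|^2 .$$
So (1) holds with $W=3\Lambda^2\Pi_J$ and $\lambda=3\Lambda^2\sigma_{J+1}^2+2\epsilon^2$. This gives
$$\Gamma(m,r_n)\le3\Lambda^2\Big(\sigma_{J+1}^2+\frac Jm+r_n^2\Big)+2\epsilon^2 .$$

Piecewise polynomial approximation of $g$ in $y$ gives an operator of rank at most $J$ within Hilbert–Schmidt distance $CJ^{-\beta}$ of $T$. Hence $\sum_{j>J}\sigma_j^2\le CJ^{-2\beta}$. By monotonicity, $\sigma_J^2\le CJ^{-2\beta-1}$. Taking $J=\lceil m^{1/(2\beta+2)}\rceil$ yields
$$\Gamma(m,r_n)\le C\Lambda^2R_{n,m}+2\epsilon^2.\tag{20}$$

For a stable mechanism, (19) holds with $\Lambda=K$ and $\epsilon=0$.

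For a mechanism with a proxy, apply (3) with $\mu=\phi_z$ and $h=\rho_z\delta$. Square the result and integrate against $\nu$. By Definition 5,
$$\|T(y\delta)\|^2\le C(\log t)^2\|T\delta\|^2+Ce^{-2t}\|\delta\|^2 .$$
With $t=\log(n\wedge m)$, we obtain (19) with $\Lambda=C\log\log(n\wedge m)$ and $\epsilon=C/(n\wedge m)$. Here $\epsilon^2\le CR_{n,m}$.

In both cases, (20) and Theorem 2 complete the proof. ∎

## Appendix B. Additional proofs

### B.1 Sharpness in Theorem 4

For an integer $J\ge2$, let
$$\Phi(z)=\frac{\sin\pi z}{\pi z}\prod_{j=1}^J\frac{j+z}{j-z}.$$
This function is entire, has exponential type $\pi$, and is square integrable on $\mathbb R$. By the Paley–Wiener theorem, $\Phi=\mathcal F\alpha$ for a function $\alpha$ supported in $[-\pi,\pi]$.

At the integers, $\Phi$ vanishes outside $\{0,\dots,J\}$, and $|\Phi(k)|=\binom Jk\binom{J+k}{k}$ on that set. So on $[-\pi,\pi]$,
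$$\alpha(u)=\frac1{2\pi}\sum_{k=0}^J\Phi(k)e^{iku},\qquad|\alpha(u)|\le\frac{8^J}{2\pi}.$$

Let $\check\alpha(u)=\alpha(-u)$. Since $\Phi(z)\Phi(-z)=(\sin\pi z/\pi z)^2$, the norm $\|\alpha*\check\alpha\|$ is a positive constant independent of $J$.

On the other hand, $(u\alpha)*\check\alpha$ is supported in $[-2\pi,2\pi]$, and its integral has modulus
$$|\Phi'(0)\Phi(0)|=2\sum_{j\le J}\frac1j .$$
By the Cauchy–Schwarz inequality, $\|(u\alpha)*\check\alpha\|\ge c\log J$.

At $t=5J$, the remainder $e^{-t}\|\alpha\|_1\|\check\alpha\|\le Ce^{-5J}64^J$ is bounded. Any factor that replaces $\log t$ in (3) must therefore be at least $c\log J-C$ at $t=5J$.

To obtain a probability measure, take an integer $M>J$ and put
$$\mu=\frac1{2\pi}\mathbb 1_{[-\pi,\pi]}+8^{-J}\operatorname{Re}(e^{iMu}\alpha),\qquad h=\operatorname{Re}(e^{iMu}\check\alpha).$$
Then $\mu$ is a probability density. As $M\to\infty$, the Riemann–Lebesgue lemma and dominated convergence give
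$$\|\mu*h\|\to2^{-3/2}8^{-J}\|\alpha*\check\alpha\|,\qquad\|(u\mu)*h\|\to2^{-3/2}8^{-J}\|(u\alpha)*\check\alpha\| .$$
Since $\|\mu\|_1\|h\|\le C8^J$, the same conclusion follows. ∎

### B.2 Proof of Corollary 6

Let $\delta=\pi_0-\pi_1$, $\bar q=q_0+q_1$ and $L=\log(1/\epsilon)$. Define $\|f\|_*^2=\int f^2/\bar q$. Then $\|\phi*\delta\|_*^2\le2\epsilon^2$.

For $i=0,1$ we have
$$q_i(\eta_0-\eta_1)=\phi*(y\delta)-\eta_{1-i}\,(\phi*\delta).$$
Adding these two identities gives
$$\int(\eta_0-\eta_1)^2\bar q\le8\|\phi*(y\delta)\|_*^2+8\|\phi*\delta\|_*^2 .$$
It remains to bound the first term.

*Step 1: the weight is comparable to a Laplace transform.* We claim that $1/\bar q(x)\asymp\int e^{sx}\nu(ds)$ for a positive measure $\nu$.

For $p=1$, take unit masses at $\pm1$. For $p=2$, we have $\bar q(x)\asymp e^{-x^2/2+\Psi(x)}$, where
$$\Psi(x)=\log\int e^{xy-y^2/2}(\pi_0+\pi_1)(dy).$$
The function $\Psi$ is 1-Lipschitz and $|\Psi(0)|\le1$. Completing the square shows that $\nu(ds)=e^{-s^2/2-\Psi(s)}ds$ has the required property.

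In both cases, for every $R\ge1$,
$$\int e^{|s|(R+1)}\nu(ds)\le Ce^{CR^p}.\tag{21}$$

*Step 2: truncation.* Choose $R=(CL)^{1/p}\ge1$ so that $\int_{|u|>R}\phi\le\epsilon^2$, and put $\phi_R=\phi\mathbb 1_{[-R,R]}$.

Both $(\phi-\phi_R)*\delta$ and $(\phi-\phi_R)*(y\delta)$ are bounded in modulus by $(\phi-\phi_R)*(\pi_0+\pi_1)$. This function is at most $\bar q$ and has integral at most $2\epsilon^2$. Hence both have squared $\|\cdot\|_*$-norm at most $2\epsilon^2$. In particular, $\|\phi_R*\delta\|_*\le C\epsilon$.

*Step 3: tilting.* Exponential tilting commutes with convolution:
$$e^{sx/2}(\phi_R*\delta)=(e^{su/2}\phi_R)*(e^{sy/2}\delta).$$
Apply (3) with $\sigma=R$, $\mu=e^{sy/2}\delta$ and $h=e^{su/2}\phi_R$. Here $\|\mu\|_1^2\|h\|^2\le Ce^{|s|(R+1)}$. Square the inequality, integrate against $\nu$, and use (21). This gives
$$\|\phi_R*(y\delta)\|_*^2\le CR^2\Big\{(\log t)^2\,\|\phi_R*\delta\|_*^2+e^{-2t+CL}\Big\}.$$
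Taking $t$ to be a large constant multiple of $L$ bounds the right side by $C\epsilon^2L^{2/p}(\log L)^2$. Together with Step 2, this proves the corollary. ∎
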